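\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Graphons}{\widehat{\mathcal{W}}}
\newcommand{\dcut}{\delta_\square}
\newcommand{\dmv}{\delta_\blacksquare}
\newcommand{\nrm}[1]{\lVert#1\rVert}
\newcommand{\inner}[1]{\langle#1\rangle}
\newcommand{\Ent}{\mathrm{H}}
\newcommand{\MI}{\mathrm{I}}
\newcommand{\ed}{\mathsf{e}}

\title[Gradient flows on measure-valued graphons]{Gradient flows on measure-valued graphons: convergence, optimal rates, boundary effects}
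\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the scaling limit of the Euclidean gradient flow of a semiconvex function of the bounded edge weights of a large graph. For every such function that is continuous in the cut metric, or merely on measure-valued graphons, the flows converge to a gradient flow on measure-valued graphons. No differentiability and no bound on slopes is needed, and among uniformly $L^2$-continuous functions the continuity assumption is necessary for convergence of paths. For a function with modulus of continuity $\varpi$, the worst-case error on $k$ vertices is exactly of order $\varpi((\log k)^{-1/2})^{1/2}$. A theorem of Oh, Pal, Somani and Tripathi identifies the limit with the gradient flow on ordinary graphons. We show that this can fail because of the constraint on the weights, and we give a necessary and sufficient condition for it to hold.
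\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\Mcal_k$ be the set of symmetric $k\times k$ matrices with entries in $[-1,1]$, thought of as edge weights on the vertex set $[k]=\{1,\dots,k\}$. Let $f$ be a function of such matrices that is unchanged when the vertices are relabeled. In the interior of $\Mcal_k$, the gradient flow of $f$ in its natural time scale solves
\[
    \dot A_{ij}(t)=-k^2\,\nabla_{ij}f(A(t)),\qquad i,j\in[k],
\]
and at the boundary it is constrained to remain in $\Mcal_k$. What is the limit of this flow as $k\to\infty$, and how fast is it reached?

For exchangeable particles the answer to the first question is a Wasserstein gradient flow~\cite{AGS08}. For edge weights, Oh, Pal, Somani and Tripathi~\cite{OPST24} built a theory of gradient flows on the space $\Graphons$ of graphons with the invariant $L^2$ metric $\delta_2$. Their main theorem~\cite[Theorem 1.1]{OPST24} concerns a function $F$ on $\Graphons$ that is continuous in the cut metric $\dcut$ and semiconvex along generalized geodesics. It asserts that if the initial matrices have bounded slopes and converge in $\dcut$, then the matrix flows converge in $\dcut$, locally uniformly in time, to the gradient flow of $F$ on $\Graphons$.

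Later work has treated regular drifts and added noise. Harchaoui et al.~\cite{HOPST22} obtain a McKean--Vlasov limit when the derivative of $F$ is Lipschitz and the initial data converge in $L^2$. They also observe that, with Brownian noise, convergence of the initial data in cut norm is not enough. Athreya et al.~\cite{APST23} prove convergence, with rates, in the finer space of measure-valued graphons~\cite{LS10,ADW23}, again under Lipschitz-type conditions on the coefficients. Zhou~\cite{Zho25} and Fournier and Zhou~\cite{FZ26} obtain quantitative limits for particles with adaptive weights and Lipschitz coefficients. These results do not cover the nonsmooth functions allowed in~\cite{OPST24}.

This paper answers both questions for that class of functions, and for a larger one. The limit is not always the one asserted in~\cite{OPST24}, as the example in Section~\ref{sec:example} shows. Even without noise, the boundary of $[-1,1]$ detects the distribution of the weights and not only their local averages.

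\subsection{Setup and Main results}

Let $\Hcal$ be the Hilbert space of functions $Z\in L^2([0,1]^3)$ with $Z(x,y,u)=Z(y,x,u)$, and write $\nrm{\cdot}$ for its norm. A \emph{marked kernel} is an element of $\Xcal=\{X\in\Hcal:|X|\le1\}$. It assigns to the pair $(x,y)$ the random weight $X(x,y,u)$, with $u$ uniform. The set $\Wcal$ of \emph{kernels} consists of the marked kernels that do not depend on $u$. We identify $\Mcal_k$ with the kernels that are constant on each $Q_i\times Q_j$, where $Q_i=((i-1)/k,i/k]$. Thus $\Mcal_k\subset\Wcal\subset\Xcal$. We write $\overline X=\int_0^1X(\cdot,\cdot,u)\,du$.

For a measure preserving $\varphi\colon[0,1]\to[0,1]$, put $X^\varphi(x,y,u)=X(\varphi(x),\varphi(y),u)$. Define
\begin{gather*}
    \nrm{W}_\square=\sup_{|a|,|b|\le1}\int W(x,y)a(x)b(y)\,dx\,dy,\qquad
    d_\blacksquare(X,Y)=\sup_{\psi}\big\lVert\overline{\psi(X)}-\overline{\psi(Y)}\big\rVert_\square,\\
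    \dcut(U,V)=\inf_{\varphi,\varphi'}\nrm{U^\varphi-V^{\varphi'}}_\square,\qquad
    \dmv(X,Y)=\inf_{\varphi,\varphi'}d_\blacksquare(X^\varphi,Y^{\varphi'}),
\end{gather*}
where $\psi$ ranges over the $1$-Lipschitz functions on $[-1,1]$. Then
\[
    \dcut(\overline X,\overline Y)\le\dmv(X,Y)\le\nrm{X-Y}\le2.
\]
Identifying points at distance zero turns $(\Wcal,\dcut)$ into $\Graphons$, and $(\Xcal,\dmv)$ into the space of \emph{measure-valued graphons}. Both are compact. The graphon of $U\in\Wcal$ is denoted by $[U]$.

Given independent uniform variables $(x_i)_{i\le k}$ and $(u_{ij}=u_{ji})_{i<j\le k}$, the \emph{sample} $Z[k]$ of $Z\in\Hcal$ is the matrix with zero diagonal and off-diagonal entries $Z(x_i,x_j,u_{ij})$. Samples that appear in one expression use the same variables, unless stated otherwise.

A \emph{modulus} is a continuous, concave, nondecreasing function $\varpi$ on $[0,\infty)$ with $\varpi(0)=0$ and $\varpi(r)\ge r$. A function $f$ is \emph{$\lambda$-convex} if $f-\frac\lambda2\nrm{\cdot}^2$ is convex.

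\begin{assumption}\label{asmp}
    The function $f\colon\Xcal\to\rr$ satisfies $|f(X)-f(Y)|\le\varpi(\dmv(X,Y))$ for some modulus $\varpi$. For some $\lambda\in\rr$ it is $\lambda$-convex on every $\Mcal_k$.
\end{assumption}

By compactness, the first condition only says that $f$ is $\dmv$-continuous. If $F\colon\Graphons\to\rr$ is $\dcut$-continuous and semiconvex along $\delta_2$-geodesics, then $f(X)=F([\overline X])$ satisfies Assumption~\ref{asmp}; generalized geodesics are not needed (Lemma~\ref{lem:geodesic}). Under Assumption~\ref{asmp}, $f$ has a unique gradient flow $(S_t)_{t\ge0}$ on the convex set $\Xcal\subset\Hcal$. It restricts to the matrix flow on $\Mcal_k$ and to the flow of~\cite{OPST24} on $\Wcal$ (Lemma~\ref{lem:consistency}).

\begin{theorem}[Convergence of gradient flows]\label{thm:convergence}
    \leavevmode
    \begin{enumerate}
    \item Let $f$ satisfy Assumption~\ref{asmp}, and let $A^{(j)}$ be matrices of any sizes with $\dmv(A^{(j)},X)\to0$. Then, for every $T>0$,
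    \begin{equation}\label{eq:convergence}
        \lim_{j\to\infty}\ \sup_{t\le T}\ \dmv\big(S_tA^{(j)},S_tX\big)=0.
    \end{equation}
    Moreover, for all $n$ and all times $t_1,\dots,t_r$, the joint law of $\big((S_{t_i}A^{(j)})[n]\big)_{i\le r}$ converges to that of $\big((S_{t_i}X)[n]\big)_{i\le r}$.
    \item Conversely, let $f\colon\Wcal\to\rr$ be a function of the graphon that is $\lambda$-convex and uniformly continuous in $\nrm{\cdot}$. If the joint laws in \textup{(1)} converge for every $\dmv$-convergent sequence of matrices, then $f$ extends to a function satisfying Assumption~\ref{asmp}.
    \end{enumerate}
\end{theorem}

Every sequence of matrices has a $\dmv$-convergent subsequence. Hence the theorem describes all limit points of the matrix flows, for arbitrary initial data. In the cut metric, these limit points are the curves $t\mapsto\overline{S_tX}$. Corollary~\ref{cor:infinite} extends~\eqref{eq:convergence} to continuous functions that take the value $+\infty$.

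The next theorem gives the rate. Put $\eta_k=(\log k)^{-1/2}$ for $k\ge2$.

\begin{theorem}[Optimal rate]\label{thm:rate}
    \leavevmode
    \begin{enumerate}
    \item Let $f$ satisfy Assumption~\ref{asmp}. For all $X\in\Xcal$, $k\ge2$ and $T>0$,
    \begin{align}
        \E\sup_{t\le T}\big\lVert S_t(X[k])-(S_tX)[k]\big\rVert^2&\le C\,\varpi(\eta_k),\label{eq:L2rate}\\
        \E\sup_{t\le T}\dmv\big(S_t(X[k]),S_tX\big)&\le C\sqrt{\varpi(\eta_k)},\label{eq:cutrate}
    \end{align}
    where $C$ depends only on $\lambda$ and $T$.
    \item There is an absolute constant $c>0$ with the following property. For every modulus $\varpi$ and all large $k$, there are a kernel $U$ and a convex $f$ with $|f(X)-f(Y)|\le\varpi(\dcut(\overline X,\overline Y))$ such that every $A\in\Mcal_k$ satisfies
    \[
        \max_{t\in\{0,1\}}\dcut(S_tA,S_tU)\ge c\sqrt{\varpi(\eta_k)}.
    \]
    \end{enumerate}
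\end{theorem}

For functions that are Lipschitz in the cut metric, the optimal rate is therefore $(\log k)^{-1/4}$. Sampling the initial datum attains it, and in the worst case no other initial matrix does better. The last theorem says exactly when the conclusion of~\cite[Theorem 1.1]{OPST24} is valid.

\begin{theorem}[When the limit is the graphon flow]\label{thm:boundary}
    Let $f$ satisfy Assumption~\ref{asmp}, and suppose that $f(X)=f(\overline X)$ for all $X$. Fix $T>0$ and $U_0\in\Wcal$, and put $U_t=S_tU_0$. For a sequence of matrices $A^{(j)}$, consider the property
    \begin{equation}\label{eq:graphonlimit}
        \lim_{j\to\infty}\ \sup_{t\le T}\ \dcut(S_tA^{(j)},U_t)=0.
    \end{equation}
    \begin{enumerate}
    \item Suppose $\dmv(A^{(j)},X_0)\to0$ and $\overline{X_0}=U_0$. Then~\eqref{eq:graphonlimit} holds if and only if $|X_0+U_t-U_0|\le1$ a.e., for every $t\le T$.
    \item Property~\eqref{eq:graphonlimit} holds for all sequences with $\dcut(A^{(j)},U_0)\to0$ if and only if $U_t=U_0$ a.e.\ on $\{|U_0|<1\}$, for every $t\le T$.
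    \item The condition in \textup{(2)} holds for all $U_0$ if and only if $f$ is constant.
    \end{enumerate}
\end{theorem}

\subsubsection{An example and discussion}\label{sec:example}

Let $f$ be the edge density $\ed(W)=\int W$. It is linear and $\dcut$-continuous, and its slope is at most $1$, so it meets all the hypotheses of~\cite[Theorem 1.1]{OPST24}. Its flow is $S_tX=\max(X-t,-1)$. Choose $A^{(k)}\in\Mcal_k$ with entries $\pm1$ and $\nrm{A^{(k)}}_\square\to0$; independent random signs will do. For $0<t\le1$,
\[
    S_tA^{(k)}=\Big(1-\frac t2\Big)A^{(k)}-\frac t2\ \xrightarrow{\ \dcut\ }\ -\frac t2,
    \qquad\text{whereas}\qquad S_t0=-t.
\]
Half of the entries start on the boundary and cannot move. So that theorem is false as stated. The gap is in~\cite[Proposition 4.5]{OPST24}, where the recovery sequence need not take values in $[-1,1]$. Theorem~\ref{thm:convergence} gives the correct limit, with $X(x,y,u)=\operatorname{sign}(u-1/2)$. Theorem~\ref{thm:boundary}(1) confirms the original conclusion whenever the initial data converge in $\delta_2$, since one can then take $X_0=U_0$.

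Assumption~\ref{asmp} covers linear combinations of homomorphism densities, and nonsmooth functions such as $\nrm{\overline X}_\square$. It also covers $\int\chi(X)$ for every continuous semiconvex $\chi$, although this is not $\dcut$-continuous unless $\chi$ is affine. After an affine change of the weights, this includes the scalar entropy on all of $[0,1]$, where the slope can be infinite. Sums of such functions are covered too. For regular $f$, the limit is the noiseless case of the equation in~\cite{APST23}.

The main step of the proof is Proposition~\ref{prop:transfer}, which bounds the Legendre transform of $f$ on a sample by its Legendre transform on $\Xcal$. This requires carrying a competitor that depends on the whole sample back to the limit space. Qualitative transfers of this kind underlie nondeterministic property testing~\cite{LV13}. Quantitative ones appear in~\cite{KM14} and, for partition properties, in~\cite{SS24}. We need a version that loses only a power of $k$. We get it from the energy increment of Frieze and Kannan~\cite{FK99} and the pinning method of Montanari~\cite{Mon08} and Raghavendra and Tan~\cite{RT12}. The kernel in Theorem~\ref{thm:rate}(2) is in the spirit of the lower bounds in~\cite{CF12,KV19}, where the scale $\eta_k$ appears for static approximation.

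\subsection{Extensions and future directions}

Theorem~\ref{thm:rate} is a worst-case statement. The function and the kernel in part (2) depend on $k$, and regular drifts admit better coupling estimates. For initial data that are not sampled, inequality~\eqref{eq:stability} bounds the error in terms of the laws of samples. We do not determine the optimal dependence of the error on $\dmv(A^{(j)},X)$ itself.

\subsection{Notations}

The letter $C$ denotes an absolute constant, unless a dependence is indicated. Concavity gives $\varpi(cr)\le c\varpi(r)$ for $c\ge1$. Hence, for every $\gamma>0$,
\begin{equation}\label{eq:absorb}
    \eta_k\le\varpi(\eta_k),\qquad \eta_k\varpi(2)\le2\varpi(\eta_k),\qquad (1+\varpi(2))k^{-\gamma}\le C_\gamma\varpi(\eta_k).
\end{equation}
A function with modulus $\varpi$ has oscillation at most $\varpi(2)$. We write $\Ent$ for Shannon entropy and $\MI$ for mutual information. Numbered references to~\cite{OPST24,ADW23} follow the arXiv versions.

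\subsection{Organization of the paper}

Section~\ref{sec:background} lists the results that we quote. Section~\ref{sec:prelims} proves a regularity lemma and a sampling lemma, and relates the flows on $\Mcal_k$, $\Wcal$ and $\Xcal$. Section~\ref{sec:flows} proves Theorem~\ref{thm:rate}(1) and deduces Theorem~\ref{thm:convergence}. Section~\ref{sec:examples} proves Theorem~\ref{thm:boundary} and constructs the example for Theorem~\ref{thm:rate}(2).

\section{Background material}\label{sec:background}

\subsection{Graphons and measure-valued graphons}

Our cut norm is within a factor $4$ of the one defined with sets. The metric $\delta_2$ is defined like $\dcut$, with $\nrm{\cdot}$ in place of $\nrm{\cdot}_\square$. It also equals $\inf_\varphi\nrm{U-V^\varphi}$, taken over invertible $\varphi$. We have $\dcut(U,V)=0$ if and only if $U^\varphi=V^{\varphi'}$ for some $\varphi,\varphi'$~\cite[Chapters 8 and 13]{Lov12}. We use three further facts.

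\begin{enumerate}
\item[(F1)] $\dmv$ is a pseudometric for which $\Xcal$ is compact. A sequence $X^{(j)}$ converges to $X$ if and only if $X^{(j)}[n]\to X[n]$ in law for every $n$. See~\cite{LS10,APST23} and~\cite[Proposition 1.1, Theorems 1.3 and 1.5]{ADW23}.
\item[(F2)] If $W\in\Wcal$, then $\nrm{W[k]}_\square\le4\nrm{W}_\square+Ck^{-1/4}$ with probability at least $1-4e^{-\sqrt k/10}$~\cite[Lemma 10.6]{Lov12}.
\item[(F3)] For $U_1,U_2,U_3\in\Wcal$ there are measure preserving maps $\varphi_1,\varphi_2,\varphi_3$ such that $\nrm{U_i^{\varphi_i}-U_{i+1}^{\varphi_{i+1}}}=\delta_2(U_i,U_{i+1})$ for $i=1,2$~\cite[proof of Lemma 3.2]{OPST24}.
\end{enumerate}

\subsection{Gradient flows on convex sets}\label{sec:hilbert}

The following facts are classical; see~\cite[Chapters III and IV]{Bre73} and~\cite[Section 1.4 and Theorem 4.0.4]{AGS08}. Let $K$ be a closed convex subset of a Hilbert space. Let $f\colon K\to\rr\cup\{\infty\}$ be lower semicontinuous, bounded below and $\lambda$-convex. We write $\xi\in\partial f(X)$ if
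\begin{equation}\label{eq:subgradient}
    f(Y)\ge f(X)+\inner{\xi,Y-X}+\tfrac\lambda2\nrm{Y-X}^2\qquad\text{for all }Y\in K.
\end{equation}
The least norm of such a $\xi$ is the local slope $|\partial f|(X)$.

If $f(X)<\infty$, there is a unique locally absolutely continuous curve $X_t=S_tX$ with $X_0=X$ and $-\dot X_t\in\partial f(X_t)$ for a.e.\ $t$. The function $t\mapsto f(X_t)$ is absolutely continuous, and
\begin{equation}\label{eq:energy}
    -\frac{d}{dt}f(X_t)=\nrm{\dot X_t}^2=|\partial f|^2(X_t)\quad\text{a.e.},\qquad \nrm{S_tX-S_tY}\le e^{-\lambda t}\nrm{X-Y}.
\end{equation}
For $1+\lambda\tau>0$, the function $Y\mapsto f(Y)+\nrm{X-Y}^2/2\tau$ has a unique minimizer $J_\tau X$ in $K$, and $S_tX=\lim_m J_{t/m}^mX$. The minimum value $f_\tau(X)$ is a differentiable and $\lambda/(1+\lambda\tau)$-convex function of $X$. Its gradient is $(X-J_\tau X)/\tau\in\partial f(J_\tau X)$.

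\section{Preliminaries}\label{sec:prelims}

Let $P$ be a finite partition of $[0,1]$, and let $R$ be a symmetric real function on $[0,1]^2$ with finitely many values. The cells of $P\times P$ and the level sets of $R$ generate a finite partition of $[0,1]^2$. For $X\in\Xcal$, let $X^{P,R}(x,y,\cdot)$ be the quantile function of the law of $X$ on $E\times[0,1]$, where $E$ is the atom of this partition that contains $(x,y)$. Then $X^{P,R}\in\Xcal$ and $\inner{X^{P,R},R}=\inner{X,R}$.

\begin{lemma}[Relative weak regularity]\label{lem:regularity}
    For every $\varepsilon>0$ there is a partition $P$ with at most $4^{4/\varepsilon^2}$ classes such that $d_\blacksquare(X,X^{P,R})\le\varepsilon$. If $X$ and $R$ are $k\times k$ matrices, the classes can be taken to be unions of the intervals $Q_i$.
\end{lemma}
\begin{proof}
For $s\in[-1,1]$, let $\Phi(x,y,s)$ be the measure of $\{u:X(x,y,u)>s\}$. Let $\Phi_P$ be its average in $(x,y)$ over the atoms. Then
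\[
    \overline{\psi(X)}-\overline{\psi(X^{P,R})}=\int_{-1}^1\psi'(s)(\Phi-\Phi_P)(\cdot,\cdot,s)\,ds.
\]
Suppose $d_\blacksquare(X,X^{P,R})>\varepsilon$. Then there are $\psi$ and $\pm1$-valued $a,b$ such that $\Phi-\Phi_P$ has inner product greater than $\varepsilon$ with $\psi'(s)a(x)b(y)$. In the matrix case, $a$ and $b$ can be taken constant on each $Q_i$. Refine $P$ by $a$ and $b$ to get $P'$, with at most four times as many classes. The inner product is unchanged if $\Phi$ is replaced by $\Phi_{P'}$. So, in $L^2([0,1]^2\times[-1,1])$,
\[
    \nrm{\Phi_{P'}}^2-\nrm{\Phi_P}^2=\nrm{\Phi_{P'}-\Phi_P}^2>\varepsilon^2/2.
\]
Start from the trivial partition. Since $\nrm{\Phi}^2\le2$, the process stops within $4/\varepsilon^2$ steps.
\end{proof}

The next lemma is the second sampling lemma~\cite[Lemma 10.16]{Lov12} for the metric $\dmv$, with the usual proof. A version for another metric is in~\cite{ADW23}.

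\begin{lemma}[Sampling]\label{lem:sampling}
    Let $X\in\Xcal$ and $k\ge2$. With probability at least $1-Ck^{-1/8}$, we have $\dmv(X[k],X)\le C\eta_k$. Consequently, if $G$ has modulus $\varpi$ for $\dmv$, then
    \begin{equation}\label{eq:sampling}
        \E|G(X[k])-G(X)|\le C\varpi(\eta_k).
    \end{equation}
\end{lemma}
\begin{proof}
Lemma~\ref{lem:regularity} gives $X'=X^{P,0}$ with $|P|\le\sqrt k$ and $d_\blacksquare(X,X')\le C\eta_k$. Let $X''$ be equal to $X'(x_i,x_j,u)$ on $Q_i\times Q_j\times[0,1]$. Up to relabeling, $X''$ differs from $X'$ only in the sizes of the classes. The expected total discrepancy of these sizes is at most $\sqrt{|P|/k}\le k^{-1/4}$. So $\dmv(X',X'')\le Ck^{-1/8}$ with probability at least $1-k^{-1/8}$.

Fix a $1$-Lipschitz $\psi$ with $\psi(0)=0$. Off the diagonal blocks, which contribute $O(1/k)$ to the cut norm,
\[
    \psi(X[k])-\overline{\psi(X'')}=\big(\psi(X)-\overline{\psi(X)}\big)[k]+\big(\overline{\psi(X)}-\overline{\psi(X')}\big)[k].
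\]
Given $(x_i)$, the first matrix has independent, centered, bounded entries above the diagonal. By Hoeffding's inequality and a union bound over $4^k$ pairs of sign vectors, its cut norm is at most $Ck^{-1/2}$ with probability at least $1-e^{-k}$. By (F2), the second matrix has cut norm at most $C\eta_k$ with probability at least $1-4e^{-\sqrt k/10}$. The functions $\psi$ have an $\eta_k$-net in the supremum norm of size at most $e^{C/\eta_k}$. A union bound over this net gives $d_\blacksquare(X[k],X'')\le C\eta_k$ with the required probability. Finally,~\eqref{eq:sampling} follows from Jensen's inequality for $\varpi$.
\end{proof}

In particular, matrices are dense in $(\Xcal,\dmv)$. The next two lemmas connect Assumption~\ref{asmp} with the setting of~\cite{OPST24}. They adapt to graphons two ideas that Cavagnari, Savar\'e and Sodini~\cite{CSS23} use in Wasserstein space: generic segments are locally geodesics, and invariant flows preserve discrete objects.

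\begin{lemma}\label{lem:geodesic}
    Let $F\colon\Graphons\to\rr$ be $\delta_2$-continuous. Suppose that any two graphons are joined by a constant speed $\delta_2$-geodesic $(\gamma_\theta)_{\theta\in[0,1]}$ with
    \[
        F(\gamma_\theta)\le(1-\theta)F(\gamma_0)+\theta F(\gamma_1)-\tfrac\lambda2\theta(1-\theta)\delta_2^2(\gamma_0,\gamma_1).
    \]
    Then $f=F([\,\cdot\,])$ is $\lambda$-convex on every $\Mcal_k$.
\end{lemma}
\begin{proof}
Since $\Mcal_k\subset\Mcal_{3k}$, we may assume $k\ge3$. Call a matrix \emph{generic} if at most one pair of its entries on or above the diagonal are equal. The other matrices lie in finitely many subspaces of codimension two. By continuity, it suffices to prove $\lambda$-convexity along segments $A_t=(1-t)A_0+tA_1$ that consist of generic matrices, and it suffices to do so locally in $t$.

For $B,B'\in\Mcal_k$, the quantity $\delta_2^2(B,B')$ is the minimum of
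\[
    c_{B,B'}(\pi)=\sum_{i,i',j,j'}\pi_{ii'}\pi_{jj'}(B_{ij}-B'_{i'j'})^2
\]
over nonnegative matrices $\pi$ with row and column sums $1/k$. Let $\pi^0$ be the diagonal one, and let $\mu(\pi)=\sum_{i\ne i'}\pi_{ii'}$.

Let $A$ be generic. We claim that $c_{A,A}$ vanishes only at $\pi^0$. Suppose $c_{A,A}(\pi)=0$ and $\pi_{ii'}>0$ with $i\ne i'$. Then $A_{ii}=A_{i'i'}$. For $j\notin\{i,i'\}$, the entry $A_{jj}$ equals no other diagonal entry, so $\pi_{jj}>0$. Hence $A_{ij}=A_{i'j}$, which contradicts genericity.

The rows of $A$ are distinct, so the terms with $j=j'$ give $c_{A,A}(\pi)\ge c_A\mu(\pi)$ whenever $\mu(\pi)\le1/(2k)$, for some $c_A>0$. By the claim and compactness, this holds for all $\pi$ with a smaller $c_A>0$. Also $\nrm{\pi\otimes\pi-\pi^0\otimes\pi^0}_{\ell^1}\le4\mu(\pi)$. Therefore
\[
    c_{B,B'}(\pi)-c_{B,B'}(\pi^0)\ge\big(c_A-16\nrm{B-A}_\infty-16\nrm{B'-A}_\infty\big)\mu(\pi),
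\]
and $\pi^0$ is the unique minimizer when $B$ and $B'$ are close to $A$.

Apply this to $A_r$ and $A_s$, with $r,s$ close to $t$. Let $[V]=\gamma_\theta$ lie on a geodesic from $[A_r]$ to $[A_s]$. Apply (F3) to $A_r,V,A_s$. The triangle inequality shows that $(\varphi_1,\varphi_3)$ is optimal for $A_r,A_s$, so it induces $\pi^0$ and $A_s^{\varphi_3}=A_s^{\varphi_1}$. Equality in the triangle inequality then gives $V^{\varphi_2}=((1-\theta)A_r+\theta A_s)^{\varphi_1}$. So the hypothesis is exactly the $\lambda$-convexity inequality between $A_r$ and $A_s$.
\end{proof}

\begin{lemma}\label{lem:consistency}
    Under Assumption~\ref{asmp}, $f$ is $\lambda$-convex on $\Xcal$. Its flow leaves $\Wcal$ and each $\Mcal_k$ invariant, and on these sets it is the flow of the restriction of $f$. For $U\in\Wcal$ we have $S_t(U^\varphi)=(S_tU)^\varphi$, and $t\mapsto[S_tU]$ is the minimizing movement curve of $f$ on $(\Graphons,\delta_2)$.
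\end{lemma}
\begin{proof}
Write the $\lambda$-convexity inequality for $X[k]$ and $Y[k]$, take expectations, and let $k\to\infty$. Sampling is linear and $\E\nrm{Z[k]}^2=(1-1/k)\nrm{Z}^2$, so~\eqref{eq:sampling} gives the inequality for $X$ and $Y$.

Both $f$ and the norm are unchanged by $X\mapsto X(\varphi(x),\varphi(y),\theta(u))$, for measure preserving $\varphi$ and $\theta$. By uniqueness, $J_\tau X$ is fixed by every such map that fixes $X$. Taking $\varphi$ to be the identity and $\theta$ the doubling map gives $J_\tau\Wcal\subset\Wcal$. Now let $\varphi$ be the doubling map on each $Q_i$. Since $\varphi\times\varphi$ is ergodic on each $Q_i\times Q_j$, we get $J_\tau\Mcal_k\subset\Mcal_k$. Thus the resolvents of $f$ and of its restrictions agree, and so do the flows.

For $U\in\Wcal$ we have $f_\tau(U)=\inf_{V\in\Wcal}\{f(V)+\delta_2^2(U,V)/2\tau\}$, which depends only on $[U]$. Hence $(J_\tau U)^\varphi$ attains $f_\tau(U^\varphi)$, and so it equals $J_\tau(U^\varphi)$. If $V$ attains the infimum, choose $\varphi,\varphi'$ with $\nrm{U^\varphi-V^{\varphi'}}=\delta_2(U,V)$. Then $V^{\varphi'}=J_\tau(U^\varphi)$. So the implicit Euler step on $\Graphons$ sends $[U]$ to $[J_\tau U]$. The last assertions follow by iterating and passing to the limit.
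\end{proof}

\section{Gradient Flows on Measure-valued Graphons}\label{sec:flows}

\subsection{A pinning lemma}

Write $\omega$ for the family of sampling variables $(x_i,u_{ij})$, and $\omega_L$ for those whose indices lie in $L\subset[k]$. In this subsection and the next, $k$ is large and $n=\lfloor k^{1/10}\rfloor$.

Let $\sigma_1,\dots,\sigma_k\in[n]$ be random labels, and let $\kappa$ be a discrete random variable with $\Ent(\kappa)\le Cn^5\log k$. They may depend on $\omega$ in any way. We assume that the law of $(\omega,\sigma,\kappa)$ is invariant under permutations of $[k]$, which act trivially on $\kappa$. For an integer $m\ge0$, put
\[
    \Gcal=(\kappa,\sigma_{[m]},\omega_{[m]}),\qquad L=\{m+1,\dots,m+n\},\qquad \zeta_i=(x_i,(u_{li})_{l\le m}).
\]
Let $\omega^L$ consist of the $\zeta_i$ and $u_{ij}$ with $i,j\in L$. Let $p(\cdot\mid\Gcal,\zeta_{m+1})$ be the conditional law of $\sigma_{m+1}$.

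We compare two laws of $(\Gcal,\omega^L,\sigma_L)$. The first is the true law $\mathbb P$. Under the second, $\mathbb Q$, the variable $\Gcal$ keeps its law, and $\omega^L$ is uniform and independent of $\Gcal$. Given both, the labels $\sigma_i$, $i\in L$, are independent with laws $p(\cdot\mid\Gcal,\zeta_i)$.

\begin{lemma}\label{lem:pinning}
    There is $m<n^5$ such that $\nrm{\mathbb P-\mathbb Q}_{\mathrm{TV}}\le Cn^{-3/2}\sqrt{\log k}$.
\end{lemma}
\begin{proof}
Put $a_m=\Ent(\sigma_{m+1}\mid\kappa,\sigma_{[m]},\omega_{[m+1]})\in[0,\log n]$. By exchangeability, and because conditioning reduces entropy, $a_m$ is nonincreasing. So some $m\in\{0,n,\dots,(n^4-1)n\}$ has $a_m-a_{m+n}\le n^{-4}\log n$. The relative entropy of $\mathbb P$ with respect to $\mathbb Q$ is
\[
    \MI(\omega^L;\Gcal)+n\,a_m-\Ent(\sigma_L\mid\Gcal,\omega^L).
\]
Expand the last entropy by the chain rule, and condition each term on all the other labels in $[m+n]$. This gives $\Ent(\sigma_L\mid\Gcal,\omega^L)\ge na_{m+n-1}\ge na_{m+n}$. So the last two terms sum to at most $n^{-3}\log n$.

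For the first term, choose $J\ge n^9/2$ disjoint blocks $L_1,\dots,L_J\subset[k]\setminus[m]$ of size $n$. The families $\omega^{L_1},\dots,\omega^{L_J}$ and $\omega_{[m]}$ are independent. By exchangeability,
\[
    J\cdot\MI(\omega^L;\Gcal)\le\MI(\omega^{L_1},\dots,\omega^{L_J};\Gcal)\le\Ent(\kappa,\sigma_{[m]})\le Cn^5\log k.
\]
The relative entropy is therefore at most $Cn^{-3}\log k$. Pinsker's inequality completes the proof.
\end{proof}

\subsection{Legendre transforms of samples}

For $G\colon\Xcal\to\rr$ and $Z\in\Hcal$, define
\[
    G^*(Z)=\sup_{Y\in\Xcal}\{\inner{Y,Z}-G(Y)\},\qquad G_k^*(Z)=\sup_{B\in\Mcal_k}\{\inner{B,Z}-G(B)\}.
\]

\begin{proposition}\label{prop:transfer}
    Let $G$ have modulus $\varpi$ for $\dmv$; it need not be convex. For all $Z\in\Hcal$ and $k\ge2$,
    \[
        \E\,G_k^*(Z[k])\le G^*(Z)+C\varpi(\eta_k)+C\eta_k\nrm{Z}^2.
    \]
\end{proposition}
\begin{proof}
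We always have $\E\,G_k^*(Z[k])-G^*(Z)\le1+\nrm{Z}^2+\varpi(2)$, so we may assume that $k$ is large. We use~\eqref{eq:absorb} and $\eta_n\le C\eta_k$ without further comment.

\emph{Step 1: discretization.} Truncate $Z$ to $[-n,n]$ and round it toward zero to a multiple of $1/n$. This changes $Z$ in $L^1$, and hence changes $\E\,G_k^*(Z[k])$ and $G^*(Z)$, by at most $(1+\nrm{Z}^2)/n$. So assume that $Z$ has this form. Restricting the entries of $B$ to multiples of $1/n$ costs at most $\nrm{Z}/n+\varpi(1/n)$ in expectation. Let $B$ be a maximizer among these finitely many matrices, chosen as a function of $Z[k]$. It suffices to prove
\begin{equation}\label{eq:goal}
    \E\big[\inner{B,Z[k]}-G(B)\big]\le G^*(Z)+C\varpi(\eta_k).
\end{equation}

\emph{Step 2: compression.} Apply Lemma~\ref{lem:regularity} to $B$, with $R=Z[k]$ and $\varepsilon=C\eta_k$, so that there are at most $n$ classes. Let $\sigma_i\in[n]$ be the class of $Q_i$. The marked kernel $B'=B^{P,R}$ has the form
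\[
    B'(x,y,v)=\kappa(\sigma_i,\sigma_j,Z[k]_{ij},v),\qquad (x,y)\in Q_i\times Q_j.
\]
Here $\kappa$ is a table of quantile functions, symmetric in its first two arguments and set to $0$ on empty atoms. We have
\[
    \dmv(B,B')\le C\eta_k,\qquad \inner{B',Z[k]}=\inner{B,Z[k]}.
\]
The table is determined by the numbers of pairs $(i,j)$ with given values of $(\sigma_i,\sigma_j,Z[k]_{ij},B_{ij})$. These are at most $Cn^5$ integers in $[0,k^2]$, so $\Ent(\kappa)\le Cn^5\log k$.

Now relabel $(\omega,B,\sigma)$ by an independent uniform permutation of $[k]$. This changes neither $\kappa$, nor the law of $\omega$, nor the left side of~\eqref{eq:goal}. It makes $(\omega,\sigma,\kappa)$ exchangeable. Let $m$ be given by Lemma~\ref{lem:pinning}.

\emph{Step 3: passing to a subsample.} Take fresh independent uniform variables $v_{ij}=v_{ji}$. Let $D\in\Mcal_n$ have zero diagonal and off-diagonal entries
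\[
    D_{ij}=\kappa(\sigma_{m+i},\sigma_{m+j},Z[k]_{m+i,m+j},v_{ij}).
\]
Put $\Xi=D_{12}\,Z[k]_{m+1,m+2}-G(D)$. By exchangeability,
\[
    \E\inner{B',Z[k]}=(1-1/k)\,\E\big[D_{12}\,Z[k]_{m+1,m+2}\big].
\]
Let $B'[n]$ be a fresh sample of $B'$. Its $n$ points fall in distinct intervals $Q_i$ with probability at least $1-n^2/k$. Conditionally on this event, $B'[n]$ has the law of $D$. By~\eqref{eq:sampling}, applied to $B'$, we obtain $|\E\,G(B)-\E\,G(D)|\le C\varpi(\eta_k)$. Since $|Z|\le n$, the left side of~\eqref{eq:goal} is at most $\E_{\mathbb P}\,\Xi+C\varpi(\eta_k)$.

The variable $\Xi$ is a function of $(\Gcal,\omega^L,\sigma_L)$ and $(v_{ij})$, with oscillation at most $2n+\varpi(2)$. By Lemma~\ref{lem:pinning},
\[
    \E_{\mathbb P}\,\Xi\le\E_{\mathbb Q}\,\Xi+C(n+\varpi(2))n^{-3/2}\sqrt{\log k}\le\E_{\mathbb Q}\,\Xi+C\varpi(\eta_k).
\]

\emph{Step 4: back to $\Xcal$.} Work under $\mathbb Q$ and condition on $\Gcal$. We may write $\sigma_i=\varsigma(\zeta_i,w_i)$ for $i\in L$, with a measurable function $\varsigma$ and independent uniform variables $w_i$. Then $D$ is the sample of size $n$ of
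\[
    \widehat Y(\mathbf x,\mathbf y,(u,v))=\kappa\big(\varsigma(\mathbf x),\varsigma(\mathbf y),Z(x,y,u),v\big).
\]
Here $\mathbf x,\mathbf y\in[0,1]^{m+2}$ have first coordinates $x,y$, and $(u,v)\in[0,1]^2$.

For each $\ell$, choose measure preserving maps $\theta_\ell\colon[0,1]\to[0,1]^{m+2}$ and $\theta_\ell'\colon[0,1]\to[0,1]^2$ whose first coordinates map every dyadic interval of length $2^{-\ell}$ into itself. Let $Y_\ell\in\Xcal$ and $Z_\ell\in\Hcal$ be the pullbacks of $\widehat Y$ and of $Z(x,y,u)$ under $(\theta_\ell,\theta_\ell,\theta_\ell')$. Approximating $Z$ by continuous functions shows that $Z_\ell\to Z$ in $\Hcal$. The sample $Y_\ell[n]$ has the conditional law of $D$. So, by~\eqref{eq:sampling},
\[
    \E_{\mathbb Q}[\Xi\mid\Gcal]=\inner{Y_\ell,Z_\ell}-\E\,G(Y_\ell[n])\le G^*(Z)+\nrm{Z_\ell-Z}+C\varpi(\eta_k).
\]
Letting $\ell\to\infty$ and averaging over $\Gcal$ proves~\eqref{eq:goal}.
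\end{proof}

\subsection{Convergence of finite dimensional gradient flows}

In this subsection $C$ may depend on $\lambda$ and $T$.

\begin{proof}[Proof of Theorem~\ref{thm:rate}(1)]
The function $g=f-\frac\lambda2\nrm{\cdot}^2$ is convex. It has modulus $(1+|\lambda|)\varpi$, because $z^2/2$ is $1$-Lipschitz on $[-1,1]$. Put $X_t=S_tX$ and $Z_t=-\dot X_t-\lambda X_t$. For a.e.\ $t$, $Z_t$ is a subgradient of $g$ at $X_t$, which means that
\begin{equation}\label{eq:fenchel}
    g(X_t)+g^*(Z_t)=\inner{X_t,Z_t}.
\end{equation}
By~\eqref{eq:energy}, $\int_0^\infty\nrm{\dot X_t}^2dt\le\varpi(2)$.

Choose a jointly measurable version of $\dot X_t(x,y,u)$, and define $X_t$ by integrating it pointwise. Almost surely, $\widetilde A_t=X_t[k]$ is then an absolutely continuous curve in $\Mcal_k$ with derivative $\dot X_t[k]$. The defect of~\eqref{eq:fenchel} on the sample is
\[
    \Gamma_t=g(\widetilde A_t)+g_k^*(Z_t[k])-\inner{\widetilde A_t,Z_t[k]}\ge0.
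\]
We have $\E\inner{\widetilde A_t,Z_t[k]}=(1-1/k)\inner{X_t,Z_t}$. Hence~\eqref{eq:sampling}, Proposition~\ref{prop:transfer} and~\eqref{eq:fenchel} give
\[
    \E\,\Gamma_t\le C\varpi(\eta_k)+C\eta_k\nrm{Z_t}^2.
\]
Integrating and using~\eqref{eq:absorb}, we get $\E\int_0^T\Gamma_t\,dt\le C\varpi(\eta_k)$.

Let $A_t=S_t(X[k])$. For a.e.\ $t$, the subgradient inequality at $A_t$ and the definition of $g_k^*$ give
\begin{align*}
    \inner{\dot A_t+\lambda A_t,A_t-\widetilde A_t}&\le g(\widetilde A_t)-g(A_t),\\
    \inner{Z_t[k],A_t-\widetilde A_t}&\le g(A_t)-g(\widetilde A_t)+\Gamma_t.
\end{align*}
Adding these yields
\[
    \frac12\frac{d}{dt}\nrm{A_t-\widetilde A_t}^2+\lambda\nrm{A_t-\widetilde A_t}^2\le\Gamma_t.
\]
Since $A_0=\widetilde A_0$, Gr\"onwall's lemma proves~\eqref{eq:L2rate}.

For~\eqref{eq:cutrate}, it remains to bound $\E\sup_{t\le T}\dmv(X_t[k],X_t)$. Put $m=\lceil\log k\rceil$. By Lemma~\ref{lem:sampling} and a union bound, the expected maximum over the times $iT/m$, $0\le i\le m$, is at most $C\eta_k$. If $s,t\le T$ and $|t-s|\le T/m$, then
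\[
    \nrm{X_t-X_s}^2\le\frac Tm\varpi(2),\qquad \nrm{X_t[k]-X_s[k]}^2\le\frac Tm\int_0^T\nrm{\dot X_r[k]}^2dr.
\]
The last integral has expectation at most $\varpi(2)$. By~\eqref{eq:absorb}, both $\eta_k^2$ and $\varpi(2)/m$ are at most $C\varpi(\eta_k)$, and~\eqref{eq:cutrate} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convergence}(1)]
Let $\mathbb W_1$ be the Wasserstein distance between laws on $(\Mcal_N,\nrm{\cdot})$. For $X,Y\in\Xcal$, couple $X[N]$ and $Y[N]$ optimally. Then~\eqref{eq:cutrate} and~\eqref{eq:energy} give, for every $N\ge2$,
\begin{equation}\label{eq:stability}
    \sup_{t\le T}\dmv(S_tX,S_tY)\le C\sqrt{\varpi(\eta_N)}+e^{|\lambda|T}\,\mathbb W_1(X[N],Y[N]).
\end{equation}
Take $Y=A^{(j)}$. By (F1), the last term tends to zero as $j\to\infty$. Letting $N\to\infty$ proves~\eqref{eq:convergence}. The same inequality shows that $S_t$ is well defined on measure-valued graphons.

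The flow on $\Mcal_N$ commutes with permutations. So~\eqref{eq:L2rate} and exchangeability show that, for $t\le T$, each off-diagonal entry of $(S_tY)[N]-S_t(Y[N])$ has second moment at most $C\varpi(\eta_N)$, uniformly in $Y$. For fixed $N\ge n$, the tuple $(S_{t_i}(A^{(j)}[N]))_{i\le r}$ converges in law to $(S_{t_i}(X[N]))_{i\le r}$, because the flow is continuous on $\Mcal_N$. Restrict to the off-diagonal entries of the first $n$ rows and columns, and let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convergence}(2)]
Let $\rho$ be a modulus of continuity of $f$ for $\nrm{\cdot}$. In particular $f$ is bounded. For $B,V\in\Mcal_k$,~\eqref{eq:subgradient} gives
\[
    \frac12\frac d{ds}\nrm{S_sB-V}^2\le f(V)-f(S_sB)+\frac{|\lambda|}2\nrm{S_sB-V}^2.
\]
Average over $s\in[0,t]$, and use $\nrm{S_sB-B}^2\le s(\sup f-\inf f)$. We get
\begin{equation}\label{eq:approxsub}
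    \frac1t\inner{B-S_tB,V-B}\le f(V)-f(B)+\frac{|\lambda|}2\nrm{V-B}^2+\varepsilon(t),
\end{equation}
where $\varepsilon(t)\to0$ as $t\to0$, uniformly in $k$, $B$ and $V$.

Let $A$ be a matrix and $m\ge2$. Put $B_i=(i/m)A$ and
\[
    R_{m,t}(A)=\sum_{i=1}^{m-1}\frac1{it}\inner{B_i-S_tB_i,B_i}.
\]
Sum~\eqref{eq:approxsub} over $B=B_1,\dots,B_{m-1}$, once with $V=B_{i+1}$ and once with $V=B_{i-1}$. The sums telescope and give
\[
    |f(A)-f(0)-R_{m,t}(A)|\le\rho(1/m)+|\lambda|/m+m\varepsilon(t).
\]
If $A^{(j)}$ converges in $\dmv$, so does $(i/m)A^{(j)}$. The hypothesis, with $n=2$ and the times $0$ and $t$, shows that $R_{m,t}(A^{(j)})$ converges. Letting $t\to0$ and then $m\to\infty$, we see that $f(A^{(j)})$ converges. Interlacing two sequences shows that its limit depends only on the limit of $A^{(j)}$. Since matrices are dense, this defines a $\dmv$-continuous function on $\Xcal$. It agrees with $f$ on $\Wcal$, because matrices are also dense in $(\Wcal,\nrm{\cdot})$.
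\end{proof}

\subsection{Functions with infinite values}

\begin{corollary}\label{cor:infinite}
    Let $f\colon\Xcal\to(-\infty,\infty]$ be $\dmv$-continuous and $\lambda$-convex. If $f(X)<\infty$ and $\dmv(A^{(j)},X)\to0$, then~\eqref{eq:convergence} holds.
\end{corollary}
\begin{proof}
Let $4|\lambda|\tau\le1$. We first check that $f_\tau$ satisfies Assumption~\ref{asmp}; only continuity needs proof. Put $M=\min f+2/\tau$. Since $f_\tau\le M$ on $\Xcal$, replacing $f$ by $\min(f,M)$ does not change $f_\tau$ there. Thus
\[
    f_\tau(Y)=\frac{\nrm{Y}^2}{2\tau}-G^*(Y/\tau),\qquad\text{where }G=\min(f,M)+\frac{\nrm{\cdot}^2}{2\tau}.
\]
The function $G$ is real valued and continuous. We claim that $\E\,G_k^*(Y[k]/\tau)\to G^*(Y/\tau)$ uniformly in $Y\in\Xcal$. Proposition~\ref{prop:transfer} gives the upper bound. The lower bound follows from~\eqref{eq:sampling}, by sampling any competitor for $G^*(Y/\tau)$. Each approximant is continuous by (F1), so $f_\tau$ is continuous.

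Let $f(Y)<\infty$ and $Y_t=S_tY$. The flow $V_t$ of $f_\tau$ from $Y$ solves $V_t+\tau\dot V_t=J_\tau V_t$, so it stays in $\Xcal$. Add the subgradient inequalities for $f$ at $Y_t$ and at $J_\tau V_t$ to get
\begin{align*}
    \frac12\frac d{dt}\nrm{Y_t-V_t}^2&\le\tau\inner{\dot Y_t-\dot V_t,\dot V_t}+|\lambda|\,\nrm{Y_t-V_t-\tau\dot V_t}^2\\
    &\le2|\lambda|\,\nrm{Y_t-V_t}^2+\frac\tau2\nrm{\dot Y_t}^2.
\end{align*}
Hence $\nrm{Y_t-V_t}^2\le\tau e^{4|\lambda|t}(f(Y)-\min f)$. Since $f(A^{(j)})\to f(X)$, this bound is uniform over $Y=X$ and $Y=A^{(j)}$ with $j$ large. Apply Theorem~\ref{thm:convergence}(1) to $f_\tau$, and let $\tau\to0$.
\end{proof}

\begin{remark}
    Let $F\colon\Graphons\to(-\infty,\infty]$ be $\dcut$-continuous and $\lambda$-semiconvex along all generalized geodesics~\cite[Definition 3.6]{OPST24}, and assume without loss that $\lambda\le0$. Every segment in $\Wcal$ is a generalized geodesic based at a constant graphon. So $F$ is $\lambda$-convex on $\Wcal$, and Corollary~\ref{cor:infinite} applies to $f(X)=F([\overline X])$. The proof that $S_t$ restricts to the matrix flow is unchanged.
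\end{remark}

\section{Boundary Effects and Examples of Slow Convergence}\label{sec:examples}

\subsection{When the limit is the graphon flow}

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
We may assume $\lambda\le0$.

(1) Put $X_t=S_tX_0$ and $V_t=\overline{X_t}$. By Theorem~\ref{thm:convergence}, property~\eqref{eq:graphonlimit} is equivalent to $[V_t]=[U_t]$ for all $t\le T$.

Suppose that $X_t'=X_0+U_t-U_0$ lies in $\Xcal$ for $t\le T$. Then $\overline{X_t'}=U_t$. For a.e.\ $t$ and every $Y\in\Xcal$,
\begin{align*}
    \inner{-\dot X'_t,Y-X'_t}=\inner{-\dot U_t,\overline Y-U_t}&\le f(\overline Y)-f(U_t)-\tfrac\lambda2\nrm{\overline Y-U_t}^2\\
    &\le f(Y)-f(X_t')-\tfrac\lambda2\nrm{Y-X_t'}^2.
\end{align*}
By uniqueness $X_t=X_t'$, and so $V_t=U_t$.

Conversely, suppose $[V_t]=[U_t]$ for $t\le T$. The value of $f$ and its slope in $\Wcal$ depend only on the graphon; for the slope, use $\delta_2(U,V)=\inf_\varphi\nrm{U-V^\varphi}$. So~\eqref{eq:energy} gives, for a.e.\ $t\le T$,
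\[
    \nrm{\dot X_t}^2=-\frac d{dt}f(V_t)=\nrm{\dot U_t}^2=|\partial f|^2(V_t),
\]
with the slope taken in $\Wcal$. Let $\xi_t\in L^2([0,1]^2)$ be the subgradient of least norm of $f|_\Wcal$ at $V_t$. Apply~\eqref{eq:subgradient} to $V_{t+h}$ with both signs of $h$. This gives
\[
    \frac d{dt}f(V_t)=\inner{\xi_t,\dot V_t}=\inner{\xi_t,\dot X_t}.
\]
Thus $\nrm{\xi_t}^2=\nrm{\dot X_t}^2=-\inner{\xi_t,\dot X_t}$, which forces $\dot X_t=-\xi_t$. In particular, $\dot X_t$ does not depend on $u$, and $\dot V_t=-\xi_t$. So $V_t$ is the flow in $\Wcal$ from $U_0$. Therefore $X_0+U_t-U_0=X_t\in\Xcal$.

(2) For necessity, let $X_0$ be $\pm1$-valued with $\overline{X_0}=U_0$. By Lemma~\ref{lem:sampling}, it is the limit of a sequence of matrices. Where $|U_0|<1$, it takes both signs on sets of $u$ of positive measure. So (1) forces $U_t=U_0$ there.

For sufficiency, pass to any subsequence that converges in $\dmv$, say to $X_0'$. Then $U_0'=\overline{X_0'}$ has $[U_0']=[U_0]$. By Lemma~\ref{lem:consistency}, $U_t'=S_tU_0'$ has $[U_t']=[U_t]$ and also satisfies the stated condition. The function $X_0'+U_t'-U_0'$ equals $X_0'$ where $|U_0'|<1$, and equals $U_t'$ elsewhere. So (1) applies along the subsequence. By compactness,~\eqref{eq:graphonlimit} holds for the whole sequence.

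(3) If the condition holds for all $U_0$, then every kernel with $|U_0|<1$ a.e.\ is stationary. By density and~\eqref{eq:energy}, every kernel is stationary. Then~\eqref{eq:subgradient} holds with $\xi=0$, so $|f(U)-f(V)|\le\frac{|\lambda|}2\nrm{U-V}^2$ on $\Wcal$. Hence $f$ is constant. The converse is trivial.
\end{proof}

\subsection{The rate cannot be improved}

The idea is to build a convex function that separates one kernel from all of $\Mcal_k$ by a margin of order $\varpi(\eta_k)$. That margin is enough to drive a motion of length $\sqrt{\varpi(\eta_k)}$.

\begin{proof}[Proof of Theorem~\ref{thm:rate}(2)]
Let $d$ be the least odd integer with $d\ge200\log k$, and put $\eta=d^{-1/2}$, so that $\eta\ge\eta_k/15$. Let $\Scal$ be the set of measurable $s\colon[0,1]\to[-1,1]^d$ such that
\[
    \int_0^1e^{\theta\cdot s(x)}dx\le e^{|\theta|^2/2}\qquad\text{for all }\theta\in\rr^d.
\]
Put $\phi_s(x,y)=s(x)\cdot s(y)/d$, and define $h(W)=\sup_{s\in\Scal}\inner{W,\phi_s}$ for $W\in\Wcal$.

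Expanding at $\theta=0$ shows that $s$ has mean zero and that the eigenvalues of $\Sigma_s=\int ss^\top$ lie in $[0,1]$. Hence $\int\phi_s=0$ and
\begin{equation}\label{eq:phinorm}
    \nrm{\phi_s}^2=d^{-2}\operatorname{tr}\Sigma_s^2\le d^{-2}\int|s|^2\le\eta^2.
\end{equation}
Thus $h$ is convex, takes values in $[0,\eta]$, and is unchanged by adding a constant to $W$. It is $\eta$-Lipschitz for $\nrm{\cdot}$ and $1$-Lipschitz for $\nrm{\cdot}_\square$. The class $\Scal$ is closed under composition with measure preserving maps and, by Jensen's inequality, under conditional expectations. Therefore $h(W^\varphi)=h(W)$, and $h$ is $1$-Lipschitz for $\dcut$.

For $A\in\Mcal_k$, we may restrict the supremum to those $s$ that take a constant value $s_i$ on each $Q_i$. Choosing $\theta=s_i$ gives $k^{-1}e^{|s_i|^2}\le e^{|s_i|^2/2}$, so $|s_i|^2\le2\log k$. By~\eqref{eq:phinorm},
\begin{equation}\label{eq:hsmall}
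    h(A)\le\sqrt{2\log k}/d\le\eta/10.
\end{equation}
On the other hand, let $s\in\Scal$ be the vector of the first $d$ Rademacher functions, and put $U=\frac12\operatorname{sign}\phi_s$. Then $\ed(U)=0$. The variable $d\,\phi_s$ is a sum of $d$ independent signs, with second moment $d$ and fourth moment at most $3d^2$. H\"older's inequality gives
\begin{equation}\label{eq:hlarge}
    h(U)\ge\frac12\int|\phi_s|\ge\frac{\eta}{2\sqrt3}\ge\frac\eta4.
\end{equation}

Put $w=\varpi(\eta)$ and $b=\sqrt w/10$, so that $b\to0$ as $k\to\infty$. Define
\[
    f(W)=\Big(\frac w{2\eta}\,h(W)+b\,\ed(W)-\frac w{10}\Big)^+,\qquad f(X)=f(\overline X).
\]
This function is convex, and it is $(b+w/2)$-Lipschitz for $\nrm{\cdot}$. If $r=\dcut(W,W')$ and $b\le1/2$, then concavity and monotonicity of $\varpi$ give
\[
    |f(W)-f(W')|\le\frac{\varpi(\eta)}{2\eta}\min(r,\eta)+br\le\varpi(r).
\]

Let $U_1=S_1U$ and $V=U-b\in\Wcal$. By~\eqref{eq:hlarge}, the expression inside the positive part is positive at both $U$ and $V$, since $1/8-1/100>1/10$. So $f(V)=f(U)-b^2$. Integrate $\frac12\frac d{dt}\nrm{S_tU-V}^2\le f(V)-f(S_tU)$ over $[0,1]$. Since $f$ decreases along the flow, we get
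\[
    f(U_1)\le f(V)+\tfrac12\nrm{U-V}^2=f(U)-b^2/2.
\]
The speed of the flow is at most $b+w/2$, so also
\[
    f(U_1)\ge f(U)+b\,\ed(U_1)-\frac w2\Big(b+\frac w2\Big).
\]
As $w=100b^2$, these two bounds give $\ed(U_1)\le-b/4$ for large $k$.

Now let $A\in\Mcal_k$. If $|\ed(A)|>b/8$, then $\dcut(A,U)>b/8$. Otherwise~\eqref{eq:hsmall} gives $f(A)=0=\min f$, so $S_1A=A$ and
\[
    \dcut(S_1A,U_1)\ge\ed(A)-\ed(U_1)\ge b/8.
\]
Finally, $b\ge\frac1{10}\sqrt{\varpi(\eta_k)/15}$, which completes the proof.
\end{proof}

\end{document}
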